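\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimF}{\dim_{\mathrm F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uQ}{\underline Q}
\newcommand{\oQ}{\overline Q}

\title[Multiplicative chaos on submanifolds]{Fourier dimensions of multiplicative chaos on arbitrary smooth submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

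\begin{document}

\begin{abstract}
Let $\nu$ be a Mandelbrot cascade or a subcritical Gaussian multiplicative chaos on a smooth submanifold of $\R^d$ of positive codimension. We assume nothing about curvature, and only the Kahane--Peyri\`ere condition on the weights. We prove that almost surely, for every $\eps>0$,
\[
|\widehat\nu(\xi)|\le C_\eps|\xi|^{\eps}\,\sup_H\nu\{y:\dist(y,H)\le|\xi|^{-1}\}\qquad(|\xi|\ge1),
\]
where $H$ ranges over affine hyperplanes. Consequently $\min\{2,\dimF(\nu)\}$ is exactly twice the exponent of non-concentration of $\nu$ near hyperplanes. For curves and surfaces the truncation at $2$ has no effect.

We evaluate the exponent for curved submanifolds, for affinely homogeneous ones, and for generic surfaces in $\R^3$. On a generic surface whose Gauss map has a cusp, Gaussian chaos with parameter $\gamma$ satisfies
\[
\dimF(\nu)=\min\Bigl\{\frac32+\frac{\gamma^2}4,\ \frac{5-2\sqrt2\,\gamma+\gamma^2}3,\ \frac{(2-\gamma)^2}2\Bigr\}.
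\]
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Multiplicative cascades were proposed by Mandelbrot as models of turbulent dissipation. Kahane and Peyri\`ere \cite{KP} found the condition for their nondegeneracy, and Kahane \cite{K85} constructed their continuous counterpart, Gaussian multiplicative chaos. Mandelbrot \cite{M} asked how fast the Fourier transform of a cascade decays. Kahane \cite{K93} later extended the question to natural random measures in general.

On flat supports the problem is now well understood. Apart from boundary effects, the Fourier dimension equals the correlation dimension. This was proved for cascades in \cite{CHQW,CLS}. For Gaussian chaos it was asked by Garban and Vargas \cite{GV} and proved in \cite{LQT,CLQ,OV}.

Much less is known on curved supports. On planar curves with nonvanishing curvature, Ryou and Suomala \cite{RS} showed that the Fourier dimension of a cascade is its minimum local dimension, provided that all moments are finite. Cai, Cheng, Fang, Li, Qu and Xiao \cite{C6} treated the interval and the circle under the Kahane--Peyri\`ere condition alone, and \cite{CFQ} extends their circle theorem to other curves with nonvanishing curvature. Orsoni and Verreault \cite{OV} obtained the same formula for Gaussian chaos on uniformly strictly convex hypersurfaces.

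In each of these curved cases, every critical point of the phase is nondegenerate. This is a strong restriction. It fails for every curve in $\R^3$ and for every closed surface of positive genus in $\R^3$. The need for estimates near points of vanishing curvature is pointed out in \cite{OV}. Two difficulties arise at such points. First, general phases have no usable normal form. Second, the chaos may be far smaller than its expectation near a degenerate point, so that martingale square functions give the wrong exponent.

We treat all smooth submanifolds of positive codimension at once. The contributions are as follows.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item At every frequency scale, the Fourier transform is bounded, up to $|\xi|^\eps$, by the largest mass of a slab of width $1/|\xi|$. Below Fourier dimension $2$, concentration near hyperplanes is therefore the only obstruction to decay.
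\item One proof covers cascades under minimal integrability, including zero weights, and Gaussian chaos in the whole subcritical range.
\item The bound yields exact formulas for degenerate phases. On a generic surface three exponents compete, and weak randomness makes the Fourier transform decay \emph{faster} than that of surface measure.
\end{enumerate}

\subsection{The slab theorem}

Let $I=[0,1)^k$, with Lebesgue measure $\cL$. A \emph{cube} is a half-open dyadic subcube $v$ of $I$. Its generation is $|v|$, so its side is $2^{-|v|}$. Given independent nonnegative random functions $W_1,W_2,\dots$ on $I$, called \emph{layers}, put
\[
Q_{s,g}=\prod_{s<t\le g}W_t,\qquad Q_g=Q_{0,g},\qquad \mu^{(s)}=\lim_{g\to\infty}Q_{s,g}\,\cL .
\]
The weak limits exist almost surely by martingale convergence.

\begin{definition}\label{def:chaos}
Assume the following.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3em]
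\item Every $W_g(x)$ has the law of one variable $W$, with $\E W=1$ and $\chi:=\E[W\log_2W]<k$.
\item For some constant $C$, the restrictions of $W_g$ to sets at mutual distance at least $C2^{-g}$ are independent.
\item On each cube $v$ of generation $g$, either $W_g\equiv0$ (and we put $\zeta_v=0$), or $\ln W_g$ has a finite Lipschitz constant $2^g\zeta_v$. Moreover $\sup_v\E e^{j\zeta_v}<\infty$ for every $j$.
\item The variables $2^{k|v|}\mu^{(|v|)}(v)$ have a common law with mean one.
\end{enumerate}
A \emph{regular chaos} is a measure $\mu=a\mu^{(0)}$, where $a$ is a positive smooth function on $[0,1]^k$. The function $a$ may be random and may depend on the layers.
\end{definition}

The dyadic Mandelbrot cascade is a regular chaos whenever $\chi<k$, by \cite{KP}. So is the Gaussian chaos with parameter $0<\gamma<\sqrt{2k}$ of any field whose covariance near $[0,1]^k$ is $-\ln|x-x'|$ plus a smooth function; see Section~\ref{ss:gmc}.

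A \emph{$\delta$-slab} is the closed $\delta$-neighborhood of an affine hyperplane of $\R^d$. For a compactly supported finite measure $\nu$, let $S_\nu(\delta)$ be the supremum of the masses of all $\delta$-slabs. For $\nu\ne0$, set
\[
\beta(\nu)=\liminf_{\delta\downarrow0}\frac{\log S_\nu(\delta)}{\log\delta}\in[0,1].
\]
As usual, $\widehat\nu(\xi)=\int e^{-2\pi i\xi\cdot y}\,d\nu(y)$, and $\dimF(\nu)$ is the supremum of those $s\in[0,d]$ for which $\widehat\nu(\xi)=O(|\xi|^{-s/2})$.

Throughout the paper, $\mu$ is a regular chaos, $\Phi$ is a $C^\infty$ immersion of a neighborhood of $[0,1]^k$ into $\R^d$ with $d>k$, and $\nu=\Phi_\#\mu$.

\begin{theorem}[Slab theorem]\label{thm:main}
Almost surely, for every $\eps>0$ there is a finite random constant $C_\eps$ such that
\begin{equation}\label{eq:main}
|\widehat\nu(\xi)|\le C_\eps|\xi|^\eps S_\nu(|\xi|^{-1})\qquad(|\xi|\ge1).
\end{equation}
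Consequently, almost surely on $\{\mu\neq0\}$,
\begin{equation}\label{eq:dim}
\min\{2,\dimF(\nu)\}=2\beta(\nu).
\end{equation}
\end{theorem}

If $k\le2$, then $\dimF(\nu)\le2$, so \eqref{eq:dim} gives the Fourier dimension itself. The same holds in every dimension for canonical cascades on graphs $\Phi(x)=(x,\Phi_1(x))$, because $\widehat\nu(\xi',0)=\widehat\mu(\xi')$ and the flat cascade has Fourier dimension at most $2$ \cite{CLS,Fang}. The theorem does not identify Fourier dimensions larger than $2$, which occur for Gaussian chaos on high-dimensional spheres \cite{OV}. Slab masses cannot detect them, since $S_\nu(\delta)\gtrsim\delta$. Positive codimension is necessary: weak Gaussian chaos on $[0,1]\subset\R$ has $\beta$ close to $1$ and Fourier dimension less than $1$.

For Lebesgue measure and semialgebraic phases, the analogue of \eqref{eq:main} is the stationary set estimate of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. Their proof uses the fact that the mass of a slab changes monotonicity only boundedly often as the slab is translated. No such property is available for a chaos measure.

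Our proof cuts the domain into curved boxes on which the phase has controlled derivatives. On each box we stop the weights at a barrier and bound the stopped integral by a square sum. The terms of this sum come from many different slabs. The main step, Proposition~\ref{prop:lower}, shows that a \emph{single} slab, in a different direction, carries as much mass as the square root of the whole sum.

Martingale bounds on a net of frequencies are also used in \cite{SS,CLS,RS,C6}. Our barriers follow ideas from the generalized random energy model \cite{D} and from first-passage percolation on trees \cite{LP}.

\subsection{Curved and homogeneous submanifolds}

For $p>0$ and $m\in\{0,\dots,k\}$, define
\begin{equation}\label{eq:F}
\tau(p)=\log_2\E W^p,\qquad F_m(p)=\frac{m+\tau(p)}p,\qquad F(m)=\inf_{p>0}F_m(p),
\end{equation}
and put $\alpha=k-F(k)$. The number $F(m)\in[-\infty,m]$ describes the growth rate of the largest weight on an $m$-dimensional set. For $k=1$, $\alpha$ is the exponent $A_{\mathrm{loc}}(W)$ of \cite{C6}. For Gaussian chaos, $F(m)=\gamma\sqrt{2m}-\gamma^2/2$.

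Let $A_w(\delta)$ be the supremum of $\cL(w\cap\Phi^{-1}H)$ over all $\delta$-slabs $H$, and introduce the deterministic quantities
\[
\mathcal M(\delta)=\sup_w2^{F(k)|w|}A_w(\delta),\qquad \beta_*=\liminf_{\delta\downarrow0}\frac{\log\mathcal M(\delta)}{\log\delta}.
\]
We call $\Phi$ \emph{homogeneous} if there is a constant $C$ with the following property. For all $x,x'\in[0,1]^k$ there are an affine map $T$ of $\R^d$ and a map $\Psi:B(x,1/C)\to\R^k$, both $C$-bi-Lipschitz, such that $\Psi(x)=x'$ and $\Phi\circ\Psi=T\circ\Phi$.

\begin{theorem}\label{thm:homog}
Almost surely on $\{\mu\ne0\}$,
\[
2\beta_*\le\min\{2,\dimF(\nu)\}\le\alpha .
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If $\Phi$ is homogeneous, the first inequality is an equality.
\item If the second fundamental form has rank at least $j\in\{1,2\}$ at every point and in every normal direction, then $2\beta_*\ge\min\{j,\alpha\}$.
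\end{enumerate}
\end{theorem}

For example, $\dimF(\nu)=\alpha$ on every surface in $\R^3$ with nonzero Gaussian curvature of either sign. On a circular cone or cylinder, a cube of side $r$ has $A_w(\delta)\asymp r\min\{r,\delta^{1/2}\}$, so $\dimF(\nu)=\min\{1,\alpha\}$.

\subsection{The generic surface theorem}

Let $k=2$ and $d=3$, and let $K$ be the Gaussian curvature. We call the surface \emph{generic} if two conditions hold. First, $dK\neq0$ on the parabolic curve $\{K=0\}$. Second, the derivative of $K$ in the null direction of the second fundamental form has only simple zeros along this curve. These zeros are the \emph{cusps}. The conditions say that the Gauss map has only folds and cusps, which is a generic property \cite{BGM}.

\begin{theorem}\label{thm:surface}
Suppose that the surface is generic and has a cusp in $(0,1)^2$, and that $\E|\log W|<\infty$. Then almost surely
\[
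\dimF(\nu)=\min\Bigl\{\frac{3-F(0)}2,\ \frac{5-2F(1)}3,\ 2-F(2)\Bigr\}.
\]
\end{theorem}

The three terms come from the cusps, the parabolic curve, and the whole surface. For Gaussian chaos they give the formula in the abstract. Each term is then the smallest on an interval of parameters, with transitions at $\gamma\approx0.180$ and $\gamma\approx0.333$. On the first interval the dimension increases with $\gamma$ and exceeds the value $3/2$ for surface measure.

\medskip
\noindent\textbf{Organization.}
Section~\ref{s:pre} collects notation and basic estimates. Section~\ref{s:branch} bounds the weights on thin sets from above and below. Section~\ref{s:box} constructs the boxes, and Section~\ref{s:one} compares the Fourier integral over one box with slab masses. Theorem~\ref{thm:main} is proved in Section~\ref{s:main}, and Theorems~\ref{thm:homog} and~\ref{thm:surface} in Section~\ref{s:exact}.

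\section{Preliminaries and notation}\label{s:pre}

\subsection{Probability conventions}

The factor $a$ in Definition~\ref{def:chaos} changes slab masses only by a bounded factor. We therefore take $\mu=\mu^{(0)}$, and account for $a$ in Section~\ref{ss:reduce}. Write $\cF_g=\sigma(W_1,\dots,W_g)$. For a cube $w$, let $x_w$ be its center and put $\uQ_w=\inf_wQ_{|w|}$.

Fatou's lemma gives $\E\mu^{(s)}\le\cL$, and (H4) gives equality. Hence dyadic faces carry no mass, $\mu^{(s)}=Q_{s,g}\mu^{(g)}$, and $\E[\mu^{(s)}\mid\cF_g]=Q_{s,g}\cL$.

By (H2), the cubes of generation $g$ fall into $O(1)$ \emph{separated classes}. Within a class, the restrictions of $(W_t)_{t\ge g}$ to different cubes are independent. Suppose that each cube $w$ of generation $g$ carries an event of probability at least $\pi$, determined by the restrictions of $(W_t)_{t>g}$ to $w$. Then, for any $\cF_g$-measurable family $\cW$ of such cubes,
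\begin{equation}\label{eq:trials}
\Pbb(\text{no event with }w\in\cW\text{ occurs}\mid\cF_g)\le\exp(-c\pi\,\#\cW).
\end{equation}

We work at frequency $R=2^n$ and use generations up to $G=C_0n$, where the integer $C_0\ge2$ is fixed below. \emph{Eventually} means almost surely for all large $n$. For a random $Y\ge0$ and a deterministic $U$, we write
\[
Y\prec U\quad\text{if}\quad\|Y\|_{L^j}\le C_{j,\eta}R^\eta U\ \text{ for all }j\ge1,\ \eta>0 .
\]
This relation is preserved by products and by sums of $n^{O(1)}$ terms. If it holds uniformly on a family of $R^{O(1)}$ variables, then for each $\eta>0$, eventually all of them satisfy $Y\le R^\eta U$.

Let $\Theta$ be the maximum, over $|w|\le G$, of $\exp(\sqrt k\sum_{w\subset u\ne I}2^{|u|-|w|}\zeta_u)$. By (H3), each of these $R^{O(1)}$ variables has uniformly bounded moments of every order. Thus $\Theta\prec1$. For $s\le t\le|w|\le G$, either $Q_{s,t}\equiv0$ on $w$, or
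\begin{equation}\label{eq:theta}
\sup_wQ_{s,t}\le\Theta\inf_wQ_{s,t},\qquad \operatorname{Lip}(\ln Q_{s,t}|_w)\le2^{|w|}\Theta .
\end{equation}

\subsection{Moment estimates}

The function $\tau$ is convex and lower semicontinuous, and $\tau(1)=0$. Jensen's inequality gives $\chi\ge0$ and $\tau(p)\ge(p-1)\chi$. Therefore
\begin{equation}\label{eq:chi}
F_m(p)\ge\chi+(m-\chi)/p .
\end{equation}
In particular, $F(m)\ge\chi$ when $m\ge\chi$.

The weight is \emph{heavy-tailed} if $\tau(p)=\infty$ for all $p>1$. Then \eqref{eq:chi} gives $F(k)=k$ and $\alpha=0$, and we take $C_0=2$. Otherwise the weight is \emph{light-tailed}, and $\tau(q)/(q-1)\to\chi$ as $q\downarrow1$. Assume this for the rest of the subsection.

For a bounded Borel function $f$, for $s\le t$ and for $1<q\le2$,
\begin{equation}\label{eq:Lq}
\Bigl\|\int f\,d\mu^{(s)}-\int fQ_{s,t}\Bigr\|_{L^q}\lesssim\sum_{g>t}\Bigl(2^{(g-s)\tau(q)}\sum_{|w|=g}\Bigl(\int_w|f|\Bigr)^q\Bigr)^{1/q}.
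\end{equation}
Indeed, the $g$th martingale increment is $\sum_{|w|=g}\int_wfQ_{s,g-1}(W_g-1)$. Apply the von Bahr--Esseen inequality conditionally on $\cF_{g-1}$ in each separated class, and then Jensen's inequality on each cube.

Fix $q_0\in(1,2)$ with $c_0:=k-F_k(q_0)>0$, and take $C_0\ge(3d+4)/c_0$. For $|f|\le1$, $s=0$, $t=G$ and $q=q_0$, the right side of \eqref{eq:Lq} is $O(2^{-c_0G})$. Hence
\begin{equation}\label{eq:tail}
\Pbb\Bigl(\Bigl|\int f\,d\mu-\int fQ_G\Bigr|>R^{-2}\Bigr)\lesssim R^{-3d-2}.
\end{equation}

\begin{lemma}[Thick sets retain their mass]\label{lem:thick}
Let the weight be light-tailed. Let $A$ be a Borel subset of a cube $w$, and suppose that $\cL(A\cap u)\lesssim2^{-m(|u|-|w|)}\cL(A)$ for all cubes $u\subset w$. Put $\pi=\Pbb(\mu^{(|w|)}(A)\ge\cL(A)/2)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item If $m>\chi$, then $\pi\gtrsim1$.
\item If $m=\chi$ and $\cL(A)\ge R^{-C}$, then $\pi\gtrsim_\eta R^{-\eta}$ for every $\eta>0$.
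\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau(q)=(q-1)(\chi+\eta')$, where $\eta'\to0$ as $q\downarrow1$. By \eqref{eq:Lq},
\[
\frac{\|\mu^{(|w|)}(A)\|_{L^q}}{\cL(A)}\lesssim\sum_{j\ge0}\Bigl(2^{(\chi+\eta')j}\max_{|u|=|w|+j}\frac{\cL(A\cap u)}{\cL(A)}\Bigr)^{(q-1)/q}=:\Sigma .
\]
The Paley--Zygmund inequality gives $\pi\gtrsim\Sigma^{-q/(q-1)}$. In case (i), $\Sigma\lesssim1$ once $\eta'<m-\chi$. In case (ii), the maximum is also at most $R^C2^{-kj}$. For small $\eta'$, the terms with $j>C'n$, where $C'=2C/(k-\chi)$, therefore have a bounded sum. Thus $\Sigma\lesssim nR^{C'\eta'(q-1)/q}$, which suffices.
\end{proof}

\subsection{Gaussian chaos is regular}\label{ss:gmc}

We recall a standard reduction; compare \cite{JSW,OV}. Let $\varkappa$ be smooth, radial, positive definite and compactly supported, with $\varkappa(0)=1$. Let $X_g$ be independent centered Gaussian fields with covariances $\int_{2^{g-1}}^{2^g}\varkappa(t(x-x'))\,dt/t$. The layers $W_g=2^{-\gamma^2/2}e^{\gamma X_g}$ satisfy (H1)--(H3), with $\tau(p)=\gamma^2p(p-1)/2$. They satisfy (H4) by scaling and \cite{K85}. The covariance of $X_*=\sum_gX_g$ is $-\ln|x-x'|$ plus a smooth function.

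Let $X$ be another field with a covariance of this form. After a cutoff, the difference of the two covariances is a smooth kernel $\Gamma=\sum\Gamma_{ij}e_i\otimes e_j$ on a large torus, where $(e_i)$ is the real trigonometric basis. Put $\Gamma'=\sum_i(\sum_j|\Gamma_{ij}|)e_i\otimes e_i$. Both $\Gamma'$ and $\Gamma'+\Gamma$ are smooth covariances. So $X$ and $X_*$ have the same law after an independent smooth field is added to each, and they can be coupled so that $X-X_*$ is smooth. Their chaos measures then differ by a positive smooth factor.

\subsection{The slab obstruction}

\begin{lemma}\label{lem:obstruction}
Every nonzero compactly supported finite measure $\nu$ satisfies $\min\{2,\dimF(\nu)\}\le2\beta(\nu)$.
\end{lemma}

\begin{proof}
Majorize $\mathbf 1_{[-1,1]}$ by an integrable function whose Fourier transform is supported in $[-1,1]$. This gives Esseen's inequality
\[
S_\nu(\delta)\lesssim\sup_{|\theta|=1}\delta\int_{|t|\le1/\delta}|\widehat\nu(t\theta)|\,dt .
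\]
If $\widehat\nu(\xi)=O(|\xi|^{-s/2})$ with $s<2$, the right side is $O(\delta^{s/2})$.
\end{proof}

\section{Branching estimates along convex profiles}\label{s:branch}

Let $v$ be a cube and $s=|v|$. A \emph{profile} is a function $h(g)=\sum_{s<t\le g}m(t)$, where the slopes $m(t)\in\{0,\dots,k\}$ are nondecreasing. We set $m(s)=0$. A set $B\subset v$ \emph{has profile $h$} if, for $s\le t\le g$, each cube of generation $t$ contains $O(2^{h(g)-h(t)})$ cubes of generation $g$ that meet $B$.

\subsection{Upper bounds}

\begin{lemma}\label{lem:moments}
Let $|v|\le g\le G$. For each cube $w\subset v$ of generation $g$, let $Y_w\ge0$ be determined by the restrictions of $W_1,\dots,W_g$ to $w$. Suppose that, for a deterministic $U$,
\[
\E\Bigl[\sum_{w\subset u}Y_w\Bigm|\cF_{|u|}\Bigr]\le U\qquad(u\subset v,\ |u|\le g).
\]
Then $\sum_wY_w\prec U$.
\end{lemma}

\begin{proof}
Fix $w_1,\dots,w_j$. Call a cube $u\subset v$ with $|u|\le g$ \emph{near} if its distance from some $w_i$ is less than $C2^{-|u|}$, with $C$ as in (H2). There are $O(jG)$ near cubes, and $v$ is one of them. If $u$ is the smallest near cube containing $w$, then $Y_w$ and $\prod_iY_{w_i}$ are conditionally independent given $\cF_{|u|}$. Grouping the cubes $w$ according to $u$ gives
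\[
\E\Bigl[\prod_iY_{w_i}\sum_wY_w\Bigr]\lesssim jGU\,\E\prod_iY_{w_i}.
\]
Sum over the $w_i$ and use induction to obtain $\E(\sum_wY_w)^j\le j!\,(C'GU)^j$.
\end{proof}

Fix $\eps>0$ and exponents $0<p_0\le\dots\le p_k$ with $\tau(p_k)<\infty$. Given a profile, put
\begin{equation}\label{eq:barrier}
b_m=F_m(p_m),\quad p(g)=p_{m(g)},\quad b(g)=\sum_{s<t\le g}b_{m(t)},\quad y_g=R^{-\eps}2^{-b(g)}Q_{s,g}.
\end{equation}
For a cube $w\subset v$ of generation $g$, define
\begin{equation}\label{eq:Yw}
Y_w=\sup\bigl\{\min(1,y_g(x))^{p(g)}:\ x\in w,\ y_t(x)\le2\text{ for }s\le t<g\bigr\},
\end{equation}
with $\sup\varnothing=0$.

\begin{lemma}[Barrier estimate]\label{lem:barrier}
Let $B\subset v$ have profile $h$, and let $w$ range over the subcubes of $v$ that meet $B$ and have $|w|\le G$. Then $\sum_wY_w\prec1$. Moreover, with probability $1-O(R^{-c})$ for some $c>0$, we have $y_{|w|}\le1$ on every such $w$.
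\end{lemma}

\begin{proof}
Define random functions by
\[
\widetilde Y_s=R^{-\eps p_0},\qquad \widetilde Y_g=\min\bigl\{1,\ \widetilde Y_{g-1}(2^{-b_{m(g)}}W_g)^{p(g)}\bigr\}.
\]
Since $\E(2^{-b_m}W)^{p_m}=2^{-m}$, we have $\E[\widetilde Y_g(x)\mid\cF_t]\le2^{h(t)-h(g)}\widetilde Y_t(x)$. Lemma~\ref{lem:moments} therefore applies in each generation, and $\Sigma=\sum_w\widetilde Y_{|w|}(x_w)$ satisfies
\[
\Sigma\prec1,\qquad\E\Sigma\lesssim nR^{-\eps p_0}.
\]

If $T\ge1$ and $y_t(x)\le T$ for $s\le t<g$, then $\widetilde Y_g(x)\ge\min(1,y_g(x)/T)^{p(g)}$. This follows by induction on $g$, because $p(g)$ is nondecreasing. Taking $x=x_w$ and $T=2\Theta$, and using \eqref{eq:theta}, we obtain $Y_w\le(2\Theta^2)^{p_k}\widetilde Y_{|w|}(x_w)$. This proves the first assertion.

If $y_{|w|}(x)>1$ for some $x\in w$, consider the first $t$ with $y_t(x)>1$. The ancestor $u$ of $w$ in generation $t$ has $Y_u=1$, so $\Sigma\ge(2\Theta^2)^{-p_k}$. Markov's inequality and $\Theta\prec1$ give the second assertion.
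\end{proof}

\subsection{Lower bounds}

Cram\'er's theorem holds without moment assumptions \cite{CP}. After conditioning on all factors being positive, it gives, for every real $\vartheta$,
\begin{equation}\label{eq:cramer}
\lim_{L\to\infty}\frac1L\log_2\Pbb\bigl(Q_L(x)\ge2^{\vartheta L}\bigr)=\inf_{p>0}(\tau(p)-p\vartheta).
\end{equation}

\begin{lemma}[Heavy points]\label{lem:heavy}
Let $h$ be a profile. Let $\sigma$ be a probability measure on $v$ that gives mass $O(2^{-h(t)})$ to every ball of radius $2^{-t}$, for $s\le t\le g$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item Let $N$ be the number of $t\in(s,g]$ with $F(m(t))=-\infty$, and let $T$ be the sum of $F(m(t))$ over the other $t\in(s,g]$. For each $\eps>0$ there is $c>0$ such that
\[
\Pbb\bigl(\sigma\{Q_{s,g}\ge c2^T\}>0\bigr)\ge c\,2^{-\eps g}\,\Pbb(W\ge1)^N .
\]
\item Suppose that $W>0$ almost surely, $s=0$, $h(t)=t$, and $\vartheta<F(1)$. Then $\Pbb(\sigma\{Q_g\ge c2^{\vartheta g}\}>0)\ge c$, with $c>0$ independent of $g$.
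\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $\tau(p)-pF(m)\ge-m$. By \eqref{eq:cramer}, we can fix $L$ such that
\[
\Pbb\bigl(Q_L(x)\ge2^{F(m)L}\bigr)\ge2^{-(m+\eps/2)L}\quad\text{whenever }F(m)>-\infty .
\]
Divide $(s,g]$ into blocks of length $L$, on each of which $m(t)$ has a constant value $m$ with $F(m)>-\infty$, and $N+O(1)$ blocks of length one. Call $x$ \emph{heavy} if the product of its weights over each block of the first kind is at least $2^{F(m)L}$, and each remaining weight is at least $1$. Heavy points have $Q_{s,g}(x)\ge c2^T$. The probability $\pi$ of being heavy does not depend on $x$.

If $|x-x'|\gtrsim2^{-t}$, the conditions in blocks beginning after generation $t+O(1)$ are independent at $x$ and $x'$. Hence
\[
\Pbb(x\text{ and }x'\text{ are heavy})\lesssim\pi^2\,2^{h(t)+\eps g/2}\,\Pbb(W\ge1)^{-N}.
\]
With $t=g$, this bound holds for all pairs. Summing over dyadic distances shows that the $\sigma$-measure of the heavy set has second moment $O(\pi^2(g+1)2^{\eps g/2}\Pbb(W\ge1)^{-N})$. Its mean is $\pi$, so Cauchy--Schwarz proves (i).

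In (ii), the function $\tau(p)-p\vartheta$ is at least $-1+p(F(1)-\vartheta)$ and tends to $0$ as $p\downarrow0$. Its infimum therefore exceeds $-1$. We may thus use blocks with threshold $2^{\vartheta L}$ and probability at least $2^{-(1-\eta)L}$, for some $\eta>0$. The second moment is then $O(\pi^2\sum_t2^{-\eta t})$.
\end{proof}

For cascades the next lemma is a classical fact about branching random walks \cite{Big}. We give a proof under (H1)--(H4).

\begin{lemma}\label{lem:many}
For $\vartheta<F(k)$ there is $c>0$ with the following property. Almost surely on $\{\mu\ne0\}$, for all large $g$, at least $2^{cg}$ cubes of generation $g$ satisfy $\uQ_w\ge2^{\vartheta g}$.
\end{lemma}

\begin{proof}
Put $\eta=(k-\chi)/2$ and $E_s=\{x:|\log_2Q_s(x)-\chi s|\le\eta s\}$. Under the probability measure $\mu(dx)\,d\Pbb$, the variables $\log_2W_t(x)$ are independent and identically distributed, with mean $\chi$. Hence $\mu(E_s)\to\mu(I)$ almost surely. Dominated convergence for conditional expectations along a filtration (Hunt's lemma) gives
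\[
\int_{E_s}Q_s=\E[\mu(E_s)\mid\cF_s]\longrightarrow\mu(I).
\]
On $\{\mu\neq0\}$, the set $E_s$ therefore meets $\gtrsim2^{\eta s}$ cubes $u$ of generation $s$. By \eqref{eq:theta}, they have $\uQ_u\ge2^{-ks}$ for large $s$.

Take $s=\lfloor\eps g\rfloor$, and divide these cubes into $\lceil2^{\eta s/4}\rceil$ groups of comparable size. By Lemma~\ref{lem:heavy}(i) with constant slope $k$, each cube contains a point with $Q_{s,g}\gtrsim2^{F(k)(g-s)}$ with probability $\gtrsim2^{-\eta s/2}$. By \eqref{eq:trials} and Borel--Cantelli, every group contains such a point for large $g$. If $\eps$ is small, \eqref{eq:theta} shows that the cube of generation $g$ containing this point has $\uQ_w\ge2^{\vartheta g}$.
\end{proof}

\begin{corollary}\label{cor:alpha}
Almost surely on $\{\mu\neq0\}$, for each $\eps>0$ and all small $\delta$, we have $S_\nu(\delta)\ge\delta^{\alpha/2+\eps}$.
\end{corollary}

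\begin{proof}
By (H4) and \eqref{eq:trials}, for all large $g$ one of the cubes in Lemma~\ref{lem:many} has $\mu(w)\gtrsim2^{(\vartheta-k)g}$. Its image lies within $O(4^{-g})$ of a tangent hyperplane.
\end{proof}

\section{Semialgebraic boxes}\label{s:box}

This section is deterministic. A semialgebraic set has \emph{bounded complexity} if it is described by a bounded number of polynomial conditions of bounded degree, with arbitrary coefficients. A function has bounded complexity if its graph does. We use three facts.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3em]
\item Bounded complexity is preserved by any fixed first-order construction, including composition and differentiation. The boundary of a set of bounded complexity lies in an algebraic hypersurface of bounded degree. A function of bounded complexity is $C^2$ off such a hypersurface. In one variable it is piecewise monotone with $O(1)$ pieces. See \cite{BCR}.
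\item The $r$-neighborhood of an algebraic hypersurface of bounded degree meets the unit cube in measure $O(r)$ \cite{Won}.
\item Up to a null set, a bounded set of bounded complexity is a disjoint union of $O(1)$ cells. Each cell has, in suitable orthonormal coordinates, the form
\[
\{(x',x_k):x'\in A',\ f_1(x')<x_k<f_2(x')\}.
\]
Here $A'$ is open, and $f_1,f_2$ are $C^1$ functions of bounded complexity with gradients $O(1)$. This is part of the L-regular decomposition theorem with parameters \cite[\S1]{KuP}; see also \cite{Paw}.
\end{enumerate}

\subsection{Decomposition into adapted boxes}

\begin{definition}
A \emph{box} is a set $B=\psi(\prod_{i=1}^k(0,\ell_i))\subset\R^k$, where the sides $\ell_i$ are powers of two, and $\psi$ has bounded complexity and bounded bi-Lipschitz constant. The box is \emph{adapted} to a polynomial $\phi$ if $\psi$ is $C^2$ and there are constants $\lambda_i\ge1$ such that $f=\phi\circ\psi$ satisfies, for all $i,j$,
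\begin{equation}\label{eq:adapted}
1+\ell_i|\partial_if|\asymp\lambda_i,\qquad \ell_i\ell_j|\partial_i\partial_jf|\lesssim\lambda_i,\qquad \ell_j|\partial_i\partial_j\psi|\lesssim1 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:decomp}
Fix $N\ge1$ and $0<\eta<1$. Let $A$ be a subset of a cube $v$, of bounded complexity. Let $\phi$ be a polynomial of bounded degree with $|\phi|\le R^2$ on $v$. For large $R$, the set $A$ is the disjoint union of a set of measure at most $R^{-N}$ and $O(R^\eta)$ sets $E$ of bounded complexity. Each $E$ lies in a box $B\subset A$ that is adapted to $\phi$ and has sides at most $2^{-|v|}$. All bounds depend only on $k,N,\eta$ and on the initial complexity and degree.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that a set of bounded complexity in a fixed ball is, up to measure $O(R^{-N})$, a disjoint union of $O(n^k)$ boxes. We use induction on $k$, the case $k=0$ being trivial.

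It suffices to treat one cell from (S3). Discard the part where $f_2-f_1<R^{-N}$. Divide the rest of $A'$ into $O(n)$ sets on which $\ell\le f_2-f_1<2\ell$, with $\ell$ a power of two. Apply the induction hypothesis to each of them, with $N+1$ in place of $N$. For each resulting chart $\psi'$, set
\[
\psi(z',z_k)=\Bigl(\psi'(z'),\ \bigl(f_1+\tfrac{z_k}{\ell}(f_2-f_1)\bigr)(\psi'(z'))\Bigr),\qquad0<z_k<\ell .
\]
The functions $f_i\circ\psi'$ are Lipschitz, because their domain is convex. Hence $\psi$ has bounded bi-Lipschitz constant.

\emph{Step 2.} Take one of these boxes, and use the coordinates $y_i=z_i/\ell_i$ in $(0,1)^k$. Let $M\asymp R^{\eta/(2k)}$ be a power of two. Let $\mathcal U$ consist of the functions $\partial f/\partial y_i$ and the entries of the matrix $(\partial\psi/\partial z_i)$. Let $\mathcal Z$ be the union of a hypersurface off which $\psi$ is $C^2$ and the set where
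\[
|\nabla_yu|>M(1+|u|)\quad\text{for some }u\in\mathcal U .
\]
Piecewise monotonicity on lines parallel to the axes gives, for $u\in\mathcal U$,
\[
\int|u|\,dy\lesssim R^2,\qquad\int_{\{|u|\le R^3\}}\frac{|\nabla_yu|}{1+|u|}\,dy\lesssim n .
\]
Thus $\cL(\mathcal Z)\lesssim n/M$. By (S1) and (S2), the closed $\sqrt k/M$-neighborhood $\mathcal Z'$ of $\mathcal Z$ also has measure $O(n/M)$.

Divide $(0,1)^k$ into $M^k$ equal open subcubes. A subcube that is not contained in $\mathcal Z'$ avoids $\mathcal Z$. On it, each $1+|u|$ is constant up to a bounded factor, and $M^{-1}|\nabla_yu|\le1+|u|$. Its image is therefore an adapted box with sides $\ell_i/M\le2^{-|v|}$. As the piece $E$ we take the image of the part of the subcube outside $\mathcal Z'$.

\emph{Step 3.} The images of the sets $\mathcal Z'$ form $O(n^k)$ sets of bounded complexity, with total measure at most $R^{-\eta/(4k)}\cL(A)$. Repeat Steps 1 and 2 on each of them, always using $N+1$ in Step 1. After a bounded number of rounds, the uncovered set has measure at most $R^{-N}$. The number of pieces is $n^{O(1)}M^k=O(R^\eta)$.
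\end{proof}

\subsection{Oscillation and slabs in one box}

Let $B\subset v$ be an adapted box with sides at most $2^{-|v|}$. Let $h$ be the profile with slopes $m(t)=\#\{i:\ell_i>2^{-t}\}$. For $g\ge|v|$, put
\begin{equation}\label{eq:VL}
V_g=\prod_i\min(\ell_i,2^{-g})=2^{-h(g)}V_{|v|},\qquad
\Lambda_g=\max\Bigl\{1,\ \max_i\lambda_i\min\bigl(1,2^{-g}/\ell_i\bigr)\Bigr\}.
\end{equation}
The preimage under $\psi$ of a ball of radius $O(2^{-g})$ lies in a rectangle with sides $O(\min(\ell_i,2^{-g}))$. So such a ball meets $B$ in measure $O(V_g)$, and $B$ has profile $h$. Also $\cL(B)\asymp V_{|v|}$.

Write $e(t)=e^{-2\pi it}$ and $\|a\|_w=\sup_w|a|+2^{-|w|}\operatorname{Lip}(a|_w)$.

\begin{lemma}\label{lem:osc}
If $E\subset B$ has bounded complexity and $w\subset v$ has generation $g$, then
\[
\Bigl|\int_{E\cap w}a\,e(\phi)\Bigr|\lesssim\|a\|_w\,V_g/\Lambda_g .
\]
\end{lemma}

\begin{proof}
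The bound is trivial unless $\Lambda_g$ is large. In that case, choose $i$ attaining the inner maximum in \eqref{eq:VL}. Then $|\partial_if|\asymp\lambda_i/\ell_i$. A line in direction $i$ meets $\psi^{-1}(E\cap w)$ in $O(1)$ intervals of length $O(2^{-g})$. By (S1), the function $(a\circ\psi)|\det D\psi|/\partial_if$ has supremum and total variation $O(\|a\|_w\ell_i/\lambda_i)$ on these intervals. Integration by parts bounds the integral along the line by the same quantity. The other variables contribute a factor $O(\prod_{j\ne i}\min(\ell_j,2^{-g}))$.
\end{proof}

The next lemma is where the direction of the slab changes.

\begin{lemma}[Tilting]\label{lem:tilt}
Suppose that $|\phi-\xi\cdot\Phi|\le1$ on $B$, where $|\xi|\ge R$. Let $r=2^{-g}$, and let $P\subset B$ be the image under $\psi$ of a subrectangle with sides at most $\min(\ell_i,\sqrt{\ell_ir})$. Then $\Phi(P)$ is covered by $O(\Lambda_g)$ $R^{-1}$-slabs.
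\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_g$, and call $i$ \emph{long} if $\ell_i>r$. Then $\lambda_i\le\Lambda\ell_i/r$ for long $i$, and $\lambda_i\le\Lambda$ otherwise. Let $z_0$ be the center of the subrectangle. Choose $L\in\R^k$ so that $L\cdot\partial_i\psi(z_0)$ equals $\partial_if(z_0)$ for long $i$, and equals $0$ otherwise. Then $|L|\lesssim\Lambda/r$.

Put $\tilde f=f-L\cdot\psi$. For long $i$ and $j$, \eqref{eq:adapted} gives $|\partial_i\partial_j\tilde f|\lesssim\Lambda/(r\ell_j)$. By symmetry,
\[
|\partial_i\partial_j\tilde f|\lesssim\frac{\Lambda}{r\sqrt{\ell_i\ell_j}} .
\]
The long first derivatives of $\tilde f$ vanish at $z_0$. For the other indices, $\ell_i|\partial_i\tilde f|\lesssim\Lambda$. Taylor's formula now shows that $\phi(x)-L\cdot x$ varies by $O(\Lambda)$ on $P$.

Let $x_0=\psi(z_0)$. Since $\Phi$ is an immersion, there is $\xi'\in\R^d$ with $D\Phi(x_0)^{\mathsf T}\xi'=L$ and $|\xi'|\lesssim\Lambda/r$. We may also assume that $|\xi-\xi'|\ge R/2$. Indeed, if this fails, then $|\xi'|\ge R/2$. We then add to $\xi'$ a normal vector of length $R$, which exists because $d>k$, and both previous properties persist.

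Since $P$ has diameter $O(\sqrt r)$, the function $\xi'\cdot\Phi(x)-L\cdot x$ varies by $O(|\xi'|r)=O(\Lambda)$ on $P$. Hence $(\xi-\xi')\cdot\Phi$ varies by $O(\Lambda)$ on $P$.
\end{proof}

\section{The one-box estimate}\label{s:one}

In this section the weight is light-tailed, and $0<\eps<1/k$ is fixed.

\subsection{Choice of the barrier}

Call $m$ \emph{diffuse} if $m>\chi$ and $F(m)\ge\tau(2)$. If $m$ is diffuse, then so is every larger slope.

\begin{lemma}\label{lem:exponents}
There are exponents $0<p_0\le\dots\le p_k\le2$ such that $b_m=F_m(p_m)$ satisfies the following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item For every $m$, $b_m\le k-c_0$ and $b_m\le(m+\tau(2))/2$.
\item If $m\le\chi$, then $p_m\le1$.
\item If $m$ is not diffuse, then $b_m\le F(m)+\eps$ when $F(m)$ is finite, and $b_m\le-c_0C_0/\eps$ when $F(m)=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
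For a small $p_*>0$, let $p_m$ be the smallest minimizer of $F_m$ on $[p_*,2]$. The difference $F_{m+1}(p)-F_m(p)=1/p$ is strictly decreasing, so $p_m$ is nondecreasing in $m$. Comparison with $p=q_0$ and $p=2$ gives (i).

If $m\le\chi$, then \eqref{eq:chi} gives $F_m(p)\ge m=F_m(1)$ for $p\ge1$. This proves (ii). For $p>2$, convexity gives $\tau(p)\ge(p-1)\tau(2)$, and hence
\[
F_m(p)\ge\min\{\tau(2),F_m(2)\}.
\]
It follows that $F(m)=\inf_{p\le2}F_m(p)$ whenever $m$ is not diffuse. Thus (iii) holds if $p_*$ is small enough.
\end{proof}

Fix a cube $v$ with $s=|v|\le G$, an adapted box $B\subset v$ with sides at most $2^{-s}$, and a set $E\subset B$ of bounded complexity. Define $b(g)$, $y_g$ and $Y_w$ by \eqref{eq:barrier} and \eqref{eq:Yw}, using these exponents and the profile of $B$. Let $g_1$ be the largest $g\in[s,G]$ with $m(g)\le\chi$, and set
\[
U=\max_{g_1\le g\le G}\frac{2^{b(g)}V_g}{\Lambda_g}.
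\]
The generations before $g_1$ are left out on purpose. At those scales the box is too thin for the chaos to retain its expected mass.

\subsection{The stopped Fourier integral}

Put $\rho(y)=\min\{1,(2-y)_+\}$ and $\Pi_g=\prod_{s<t\le g}\rho(y_t)$.

\begin{proposition}\label{prop:upper}
If $a$ is $\cF_s$-measurable and $\|a\|_v\le1$, then
\[
Z=\int_Ea\,Q_{s,G}\,\Pi_G\,e(\phi)\qquad\text{satisfies}\qquad|Z|\prec R^\eps U .
\]
\end{proposition}

\begin{proof}
The barrier depends only on the generation. By (H1), therefore,
\[
\E[Q_{s,G}(x)\Pi_G(x)\mid\cF_g]=Q_{s,g}(x)\Pi_g(x)\,\kappa_g(y_g(x)),
\]
where the deterministic function $\kappa_g$ does not depend on $x$. It takes values in $[0,1]$ and is $2G$-Lipschitz as a function of $\ln y$. Thus
\[
Z_g:=\E[Z\mid\cF_g]=\sum_{|w|=g}Z_w,\qquad Z_w=\int_{E\cap w}a\,Q_{s,g}\Pi_g\kappa_g(y_g)\,e(\phi).
\]
At a point $x\in w$ with $\Pi_g(x)>0$, we have $y_g(x)\le2Y_w^{1/p(g)}$. By \eqref{eq:theta}, the amplitude in $Z_w$ has $\|\cdot\|_w$-norm $O(G\Theta^2R^\eps2^{b(g)}Y_w^{1/p(g)})$. Lemma~\ref{lem:osc} then gives
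\[
|Z_w|\lesssim G\Theta^2R^\eps U\,Y_w^{1/p(g)}\qquad(g_1\le g\le G).
\]

Recall that $Y_w\le1$. Since $p(g_1)\le1$, the triangle inequality and Lemma~\ref{lem:barrier} give $|Z_{g_1}|\prec R^\eps U$. For $g>g_1$, the bound $p(g)\le2$ gives, in the same way,
\[
\sum_{|w|=g}|Z_w|^2\prec(R^\eps U)^2 .
\]
Given $\cF_{g-1}$, the variables $Z_w$ in a separated class are independent. Symmetrization and Khintchine's inequality yield
\[
\|Z_g-Z_{g-1}\|_{L^{2j}}\lesssim_j\Bigl\|\sum_{|w|=g}|Z_w|^2\Bigr\|_{L^j}^{1/2}.
\]
Summing over $g$ completes the proof.
\end{proof}

\subsection{A slab of matching mass}

Let $S_v$ be the supremum of the masses of the $R^{-1}$-slabs for the measure $\Phi_\#(\mu^{(|v|)}|_v)$. Put
\[
\omega_v=2^{-k|v|-c_0(G-|v|)} .
\]

\begin{proposition}\label{prop:lower}
There is a constant $C_1$, depending only on $C_0$ and the law of $W$, with the following property. Suppose that $|\phi-\xi\cdot\Phi|\le1$ on $B$ for some $|\xi|\ge R$, and that $U>\omega_v$. Then, for large $n$,
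\[
\Pbb\bigl(S_v\ge R^{-C_1\eps}U\bigr)\ge R^{-C_1\eps}.
\]
\end{proposition}

\begin{proof}
Let $g$ attain the maximum defining $U$. Since $2^{b(G)}V_G\le\omega_v$, we have $g<G$. In particular $m(g_1+1)>\chi$. Also, at most $\eps n$ generations $j\in(s,g]$ have $F(m(j))=-\infty$. Otherwise Lemma~\ref{lem:exponents} would give $b(g)\le k(g-s)-c_0G$, and hence $U\le\omega_v$.

Let $t$ be the largest integer in $[s,g]$ for which $m(t)$ is not diffuse. Then $t\ge g_1$, so $m(t+1)>\chi$. Put $g'=\lfloor(t+g)/2\rfloor$. We shall find a large weight in generation $g'$, and then use the typical mass below it.

\emph{Step 1: a large weight.} Let $T$ be the sum of the finite values among $F(m(j))$, $s<j\le g'$. The slopes in $(t,g]$ are diffuse. Lemma~\ref{lem:exponents} therefore gives
\[
T\ge b(t)-\eps G+(g'-t)\tau(2),\qquad b(g)-b(t)\le\frac{h(g)-h(t)+(g-t)\tau(2)}2 ,
\]
where the terms containing $\tau(2)$ are absent if $t=g$. Since $2^{h(g)-h(t)}=V_t/V_g$, it follows that
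\begin{equation}\label{eq:key}
2^T\sqrt{V_tV_g}\gtrsim2^{-\eps G}\,2^{b(g)}V_g .
\end{equation}

Let $\cW$ be the family of cubes $w$ of generation $g'$ with $\cL(B\cap w)\ge cV_{g'}$. Only $O(2^{h(g')})$ cubes of this generation meet $B$. So, for small $c$, the cubes in $\cW$ contain at least half of $B$. Apply Lemma~\ref{lem:heavy}(i) to normalized Lebesgue measure on this part of $B$, and use \eqref{eq:theta} and $\Theta\prec1$. With probability $\gtrsim2^{-\eps G}\Pbb(W\ge1)^{\eps n}$, some $w\in\cW$ satisfies
\begin{equation}\label{eq:goodw}
\inf_wQ_{s,g'}\ge R^{-\eps}2^T .
\end{equation}

\emph{Step 2: a thick tile.} Tile $\prod_i(0,\ell_i)$ by congruent rectangles whose $i$th side lies in $[r_i/2,r_i]$, where
\[
r_i=\bigl(\min(\ell_i,2^{-t})\min(\ell_i,2^{-g})\bigr)^{1/2}.
\]
Their images $P$ under $\psi$ satisfy the hypothesis of Lemma~\ref{lem:tilt}. They have diameter $O(2^{-g'})$ and measure $\asymp\sqrt{V_tV_g}$.

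For $w\in\cW$, the tiles that meet $w$ have total measure $O(V_{g'})$. One of them, say $P_w$, therefore satisfies $\cL(P_w\cap w)\gtrsim\cL(P_w)$. At least $m(t+1)$ of the sides $r_i$ are comparable to $2^{-g'}$. Hence, for cubes $u\subset w$,
\[
\cL(P_w\cap u)\lesssim2^{-m(t+1)(|u|-g')}\cL(P_w\cap w).
\]
By Lemma~\ref{lem:thick}(i), we have $\mu^{(g')}(P_w\cap w)\gtrsim\sqrt{V_tV_g}$ with probability bounded below. This event is independent of $\cF_{g'}$.

Now choose a cube satisfying \eqref{eq:goodw} in an $\cF_{g'}$-measurable way. When both events occur, Lemma~\ref{lem:tilt} and \eqref{eq:key} give
\[
S_v\gtrsim R^{-\eps}2^T\sqrt{V_tV_g}\big/\Lambda_g\gtrsim R^{-(C_0+1)\eps}U .
\]
We may take $C_1=C_0+2-\log_2\Pbb(W\ge1)$.
\end{proof}

Define the deterministic quantile
\[
\widetilde S_v=\max\{z\ge0:\Pbb(S_v\ge z)\ge R^{-C_1\eps}\}.
\]
If $|\phi-\xi\cdot\Phi|\le1$ on $B$ for some $|\xi|\ge R$, the two propositions together give
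\begin{equation}\label{eq:onebox}
|Z|\prec R^{(C_1+1)\eps}(\widetilde S_v+\omega_v).
\end{equation}

\section{The slab theorem}\label{s:main}

Formula \eqref{eq:dim} follows from \eqref{eq:main} and Lemma~\ref{lem:obstruction}. For a heavy-tailed weight, $\alpha=0$, and \eqref{eq:main} follows from Corollary~\ref{cor:alpha} and the boundedness of $\widehat\nu$. We may thus assume that the weight is light-tailed. Fix $0<\eps<1/k$ and keep the notation of Section~\ref{s:one}.

\subsection{Reduction to polynomial phases}\label{ss:reduce}

Let $\mathcal N$ be an $R^{-2}$-net of the annulus $R\le|\xi|\le2R$, with $O(R^{3d})$ points. Put $g_0=\lceil\eps n\rceil$ and $D=\lceil4/\eps\rceil$. For $\xi\in\mathcal N$ and a cube $v_0$ of generation $g_0$, let $\phi$ be the Taylor polynomial of $\xi\cdot\Phi$ of degree $D$ at $x_{v_0}$. On $v_0$ we have $|\phi-\xi\cdot\Phi|=O(R^{-3})$ and $|\phi|\le R^2$ for large $n$.

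Likewise, the smooth factor in Definition~\ref{def:chaos} is within $O(R^{-4})$ of a polynomial of degree $D$ on $v_0$. The coefficients of this polynomial are bounded by a random constant independent of $n$ and $v_0$. By \eqref{eq:tail} and a union bound, eventually
\begin{equation}\label{eq:reduce}
\sup_{R\le|\xi|\le2R}|\widehat\nu(\xi)|\lesssim\max_{\xi\in\mathcal N}\ \max_{|\iota|\le D}\ \sum_{|v_0|=g_0}\Bigl|\int_{v_0}x^\iota Q_G\,e(\phi)\Bigr|+R^{k\eps-2},
\end{equation}
with a random implicit constant. Here $x^\iota$ denotes a monomial.

With $C_2=kC_0+2$, we also have eventually
\begin{equation}\label{eq:crude}
\max_{s\le t\le G}\ \sup_IQ_{s,t}\le R^{C_2},\qquad\max_{|w|\le G}\uQ_w\omega_w\le R^{-2}.
\end{equation}
The first bound follows from \eqref{eq:theta} and Markov's inequality at the centers of cubes. The second follows from $\sum_{|w|=g}\E(\uQ_w\omega_w)^{q_0}\le2^{-q_0c_0G}$.

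\subsection{Restarting at the barrier}

\begin{lemma}\label{lem:restart}
Eventually, for all $\xi\in\mathcal N$, all $|\iota|\le D$, and all cubes $v$ with $g_0\le|v|\le G$,
\[
\Bigl|\int_vx^\iota Q_G\,e(\phi)\Bigr|\le R^{(C_1+2)\eps}\Bigl(\max_{w\subset v,\ |w|\le G}\uQ_w\widetilde S_w+R^{-2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $C_3=\max_m|b_m|$. Fix an integer $J>(C_2+C_3C_0)/\eps$, and put $\eta=\eps/(2J+2)$.

A \emph{term} is an integral $\int_Aa\,Q_{|u|,G}\,e(\phi)$, where $u$ is a cube, $A\subset u$ is a deterministic set of bounded complexity, and $a$ is $\cF_{|u|}$-measurable. We begin with the term $(u,A,a)=(v,v,x^\iota Q_{|v|})$.

To expand a term, apply Lemma~\ref{lem:decomp} to $A\subset u$, with $N=C_2+2$. On each piece $E$, use the barrier of its box, started at $u$, and insert the identity
\[
1=\Pi_G+\sum_{|u|<g\le G}\Pi_{g-1}(1-\rho(y_g)).
\]
The first summand gives a stopped integral, as in Proposition~\ref{prop:upper}. The others give new terms $(w,E\cap w,a_w)$, one for each cube $w\subsetneq u$ that meets $E$ and has $|w|\le G$, where
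\[
a_w=a\,Q_{|u|,|w|}\,\Pi_{|w|-1}(1-\rho(y_{|w|})).
\]
Perform $J$ rounds of expansion. The terms and pieces that occur are indexed by a deterministic set of size $R^{O(1)}$, and they have bounded complexity. All estimates involving $\prec$ therefore apply to them simultaneously.

If $a_w(x)\ne0$ for some $x\in w$, then
\[
Y_w=1\qquad\text{and}\qquad Q_{|u|,|w|}(x)>R^\eps2^{-C_3(|w|-|u|)} .
\]
By the first property and Lemma~\ref{lem:barrier}, eventually each piece produces at most $R^\eta$ nonzero new terms. By the second, a nonzero term left after $J$ rounds would force $Q_{|v|,|w|}(x)>R^{J\eps-C_3C_0}$ at some point. This contradicts \eqref{eq:crude}. So the original integral is a sum of $O(R^{2J\eta})$ stopped integrals and integrals over remainder sets.

Each remainder contributes at most $R^{-N}\sup Q_G\le R^{-2}$. The amplitude of a term at $u$ is $x^\iota Q_{|u|}$ times at most $G$ cutoff factors. Hence $\|a\|_u\lesssim G\Theta^2\uQ_u$ by \eqref{eq:theta}. Apply \eqref{eq:onebox} to $a/\|a\|_u$, with $0/0=0$. Eventually every stopped integral at $u$ is at most
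\[
R^{\eta+(C_1+1)\eps}\,\uQ_u(\widetilde S_u+\omega_u).
\]
The lemma follows from \eqref{eq:crude} and $(2J+1)\eta<\eps$.
\end{proof}

\subsection{From quantiles to actual slabs}

A given cube attains its quantile $\widetilde S_w$ only with small probability. The last step shows that few cubes can overestimate the true slab mass, and removes them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the supremum of the masses of the $R^{-1}$-slabs for $\Phi_\#\mu^{(0)}$. Then $S\asymp S_\nu(1/R)$, and $S\ge\uQ_wS_w$ for every cube $w$. Call a cube with $|w|\le G$ \emph{exceptional} if $\uQ_w\widetilde S_w>S$.

Put $M=\lceil R^{(C_1+1)\eps}\rceil$. In each generation with at least $M$ cubes, select the $M$ cubes with the largest values of $\uQ_w\widetilde S_w$. This choice is $\cF_{|w|}$-measurable. By \eqref{eq:trials}, one of the selected cubes has $S_w\ge\widetilde S_w$, except with probability at most $\exp(-cR^\eps)$. That cube is not exceptional, and hence neither is any unselected cube. So eventually each generation contains fewer than $M$ exceptional cubes.

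Let $\mathcal X$ be the family of cubes that contain an exceptional cube or have generation less than $g_0$. Then $\#\mathcal X\lesssim G^2M+R^{k\eps}$. Starting from $I$, subdivide every member of $\mathcal X$ of generation less than $G$. This gives a partition of $I$ into $O(\#\mathcal X)$ cubes $v$ with $g_0\le|v|\le G$.

If $v\notin\mathcal X$, then $v$ contains no exceptional cube, and Lemma~\ref{lem:restart} bounds its contribution to \eqref{eq:reduce} by $R^{(C_1+2)\eps}(S+R^{-2})$. If $v\in\mathcal X$, then $|v|=G$, and its contribution is at most $\Theta\uQ_v\omega_v\le\Theta R^{-2}$. Therefore, eventually,
\[
\sup_{R\le|\xi|\le2R}|\widehat\nu(\xi)|\lesssim R^{(2C_1+k+4)\eps}\bigl(S_\nu(1/R)+R^{-2}\bigr).
\]
On $\{\mu\ne0\}$ we have $S_\nu(1/R)\gtrsim1/R$. Also $S_\nu(1/R)\le2S_\nu(1/|\xi|)$ for $|\xi|\le2R$. Since $C_1$ does not depend on $\eps$, letting $\eps\downarrow0$ along a sequence proves \eqref{eq:main}.
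\end{proof}

\section{Exact formulas}\label{s:exact}

By Theorem~\ref{thm:main}, it remains only to estimate slab masses. In this section $\delta=1/R$ unless stated otherwise.

\subsection{An upper bound for slab masses}

\begin{lemma}\label{lem:slabs}
Let the weight be light-tailed. For each $n$, let $\mathcal V$ be a deterministic family of $O(n)$ cubes of generation at most $G$. Let $\oQ_w$ be deterministic numbers such that eventually $\sup_wQ_{|w|}\le\oQ_w$ for all $w\subset v\in\mathcal V$ with $|w|\le G$. Then, for each $\eps>0$, eventually
\[
\mu(v\cap\Phi^{-1}H)\le R^\eps\max_{w\subset v,\ |w|\le G}\oQ_wA_w(\delta)+R^{-2}
\]
for all $v\in\mathcal V$ and all $\delta$-slabs $H$.
\end{lemma}

\begin{proof}
It suffices to consider a net of $O(R^d)$ slabs $H$ of width $O(\delta)$. By \eqref{eq:tail}, we may replace $\mu$ by $Q_G\cL$. For $w\subset v$ of generation $G$, let $Y_w$ be the integral of $Q_G$ over those $x\in w\cap\Phi^{-1}H$ that satisfy $Q_{|u|}(x)\le\oQ_u$ whenever $w\subset u\subset v$. Then
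\[
\E\Bigl[\sum_{w\subset u}Y_w\Bigm|\cF_{|u|}\Bigr]\lesssim\oQ_uA_u(\delta).
\]
Eventually the restriction on $x$ is void, so Lemma~\ref{lem:moments} gives the result.
\end{proof}

By Lemma~\ref{lem:barrier} with $B=I$ and constant slope $k$, we may always take
\begin{equation}\label{eq:simple}
\oQ_w=R^\eps2^{(F(k)+\eps)|w|}.
\end{equation}

\subsection{Curved and homogeneous submanifolds}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
Corollary~\ref{cor:alpha} gives $2\beta(\nu)\le\alpha$. For a heavy-tailed weight, $\alpha=0$ and $\mathcal M\equiv1$, so all assertions follow. Assume that the weight is light-tailed. Lemma~\ref{lem:slabs}, with $\mathcal V=\{I\}$ and \eqref{eq:simple}, gives $\beta(\nu)\ge\beta_*$.

For (i), let $\mathcal M'$ be the supremum defining $\mathcal M(\delta)$, restricted to $|w|\ge\eps n$. Subdividing the larger cubes shows that $\mathcal M'\gtrsim R^{-k\eps}\mathcal M(\delta)\gtrsim R^{-k\eps-1}$. Choose a cube $v$ and a slab $H$ attaining $\mathcal M'$ up to a factor $2$, and put $A=v\cap\Phi^{-1}H$. Since $\alpha>0$, we have $|v|\le Cn$ and $\cL(A)\ge R^{-C}$, with $C$ independent of $\eps$. Near-maximality gives
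\[
\cL(A\cap u)\le2\cdot2^{-F(k)(|u|-|v|)}\cL(A)\qquad(u\subset v).
\]

Let $g=|v|-C'$, with $C'$ a large constant. By homogeneity, every cube $w$ of generation $g$ contains a bi-Lipschitz copy $A^w$ of $A$ whose image is covered by $O(1)$ $\delta$-slabs. Since $F(k)\ge\chi$, Lemma~\ref{lem:thick}(ii) shows that $\mu^{(g)}(A^w)\gtrsim\cL(A)$ with probability $\gtrsim R^{-\eta}$, for any $\eta>0$.

Fix $\vartheta<F(k)$. On $\{\mu\ne0\}$, Lemma~\ref{lem:many} provides $\gtrsim R^{c\eps}$ cubes with $\uQ_w\ge2^{\vartheta g}$. Take $\eta<c\eps$ and use \eqref{eq:trials}. Eventually
\[
S_\nu(\delta)\gtrsim2^{\vartheta g}\cL(A)\gtrsim R^{-C(F(k)-\vartheta)-k\eps}\mathcal M(\delta).
\]
Letting $\vartheta\uparrow F(k)$ and $\eps\downarrow0$ gives $\beta(\nu)\le\beta_*$.

For (ii), consider the functions $\theta\cdot\Phi$ with $|\theta|=1$. Near any pair $(x_0,\theta_0)$, either their gradients are bounded below, or $\theta_0$ is normal at $x_0$. In the second case, the Morse lemma with parameters writes $\theta\cdot\Phi$ as a nondegenerate quadratic form in $j$ variables plus a function of the other variables. By compactness, a cube of side $r$ satisfies
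\[
A_w(\delta)\lesssim r^k\min(1,\delta/r^2)^{j/2}\log(1/\delta).
\]
Multiplying by $r^{\alpha-k}$ gives $\mathcal M(\delta)\lesssim\delta^{\min(j,\alpha)/2}\log(1/\delta)$.
\end{proof}

\subsection{Generic surfaces}

Assume the hypotheses of Theorem~\ref{thm:surface}. Let $\mathcal Z_1$ be the parabolic curve and $\mathcal Z_0$ the finite set of cusps, both taken in a slightly enlarged closed square.

The second fundamental form never vanishes, since $K$ would vanish to second order at such a point. Let $\mathbf n$ be a local unit normal. For $(x,\theta)$ near $(x_0,\mathbf n(x_0))$, there are therefore coordinates $(z_1,z_2)$, depending smoothly on $\theta$, in which
\begin{equation}\label{eq:normal}
\theta\cdot\Phi=\pm z_1^2+f_\theta(z_2).
\end{equation}
Suppose first that $\theta=\mathbf n(x)$. At the point $x$ we then have $|f_\theta''|\asymp|K(x)|\asymp\dist(x,\mathcal Z_1)$. If $x\in\mathcal Z_1$, write the surface as a graph over its tangent plane. This shows that $|f_\theta'''|$ is comparable to the modulus of the derivative of $K$ in the null direction, and hence to $\dist(x,\mathcal Z_0)$. For general $\theta$, we have $|\theta-\mathbf n(x)|\lesssim|z_1|+|f_\theta'|$. Smooth dependence on $x$ and $\theta$ now gives
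\begin{equation}\label{eq:dist}
\dist(x,\mathcal Z_m)\lesssim|z_1|+\sum_{j=1}^{3-m}|f_\theta^{(j)}(z_2)|\qquad(m=0,1).
\end{equation}

For a cube $w$ of side $r$, put
\[
r_0=\dist(w,\mathcal Z_0),\qquad r_1=r+\dist(w,\mathcal Z_1),\qquad\Omega=r^2r_1r_0 .
\]

\begin{lemma}\label{lem:sublevel}
If $r\le cr_0$, with $c$ small enough, then $A_w(\delta)\lesssim r\delta^{1/2}\min(1,\delta/\Omega)^{1/3}$.
\end{lemma}

\begin{proof}
Where the gradient of $\theta\cdot\Phi$ is bounded below, a slab cuts out measure $O(r\delta)$, which suffices. Otherwise we use \eqref{eq:normal}. For fixed $z_2$, the set $\{z_1:|\theta\cdot\Phi-t|\le\delta\}$ has length
\begin{equation}\label{eq:section}
O\bigl(\delta\,(\delta+|f_\theta(z_2)-t|)^{-1/2}\bigr).
\end{equation}
This gives the bound $O(r\delta^{1/2})$. If $|z_1|\ge r$ throughout $w$, the measure is also $O(\delta)$, which suffices because $\Omega\lesssim r^2$.

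Suppose instead that $|z_1|<r$ at some point of $w$. At that point put $M=\max_{1\le j\le3}r^j|f_\theta^{(j)}|$. By \eqref{eq:dist}, $M\gtrsim r^3r_0$. If $r_1/r$ is large, \eqref{eq:dist} also gives $M\gtrsim r^2r_1$. Hence $M\gtrsim\Omega$ and $r^4\lesssim cM$.

After rescaling $z_2$ by $r$, the function $f_\theta/M$ is thus a small $C^4$-perturbation of a polynomial of degree at most three whose nonconstant coefficients have norm $\asymp1$. By van der Corput's sublevel set estimate, $|f_\theta-t|\le2^i\delta$ only on a set of length $O(r(2^i\delta/\Omega)^{1/3})$. Combine this with \eqref{eq:section} and sum over $i\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Let $\Delta$ be the minimum in the statement. Our assumption gives $W>0$ almost surely and $F(0)=\E\log_2W>-\infty$. Each $Q_s$ is then bounded above and below on $I$. By Kolmogorov's zero--one law, $\mu\neq0$ almost surely and $\beta(\nu)$ is almost surely constant.

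If $\alpha\le1$, then $\Delta=\alpha$ because $F$ is nondecreasing, and Theorem~\ref{thm:homog}(ii) applies. Assume from now on that $\alpha>1$. Then the weight is light-tailed and $\chi\le F(2)<1$. Consequently $F(1)\ge0$ and $1<\Delta\le5/3$.

\emph{Slabs are light.} For $t_0\le t_1\le G$, consider the set of points of $I$ within $O(2^{-t_0})$ of $\mathcal Z_0$ and within $O(2^{-t_1})$ of $\mathcal Z_1$. It has the profile with slope $0$ up to $t_0$, slope $1$ up to $t_1$, and slope $2$ afterwards. Minimizing $F_m$ over a large compact interval gives nondecreasing exponents with $F_m(p_m)\le F(m)+\eps$. Apply Lemma~\ref{lem:barrier} to these $O(n^2)$ sets. Eventually every cube with $r\le cr_0$ and $|w|\le G$ satisfies
\[
\sup_wQ_{|w|}\lesssim R^{C\eps}\,r_0^{-F(0)}\Bigl(\frac{r_0}{r_1}\Bigr)^{F(1)}\Bigl(\frac{r_1}{r}\Bigr)^{F(2)}\lesssim R^{C\eps}\,r^{-1}\Omega^{(\Delta-1)/2}.
\]
The last inequality uses $F(0)\le3-2\Delta$, $F(1)\le(5-3\Delta)/2$ and $F(2)\le2-\Delta$. Take this bound as $\oQ_w$. Since $(\Delta-1)/2\le1/3$, Lemma~\ref{lem:sublevel} gives
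\[
\oQ_wA_w(\delta)\lesssim R^{C\eps}\delta^{\Delta/2}.
\]

Cover $I$ by $O(n)$ cubes with $r\le cr_0$, together with $O(1)$ cubes of side $\delta$ near $\mathcal Z_0$. Apply Lemma~\ref{lem:slabs}, using \eqref{eq:simple} on the latter cubes, which contribute $O(R^{C\eps}\delta^\alpha)$. Eventually $S_\nu(\delta)\le R^{C'\eps}\delta^{\Delta/2}$. Hence $2\beta(\nu)\ge\Delta$.

\emph{Some slabs are heavy.} Corollary~\ref{cor:alpha} gives $2\beta(\nu)\le2-F(2)$. Now let $m\in\{0,1\}$ and $\delta=2^{-(4-m)g}$. Let $\sigma$ be the unit mass at an interior cusp if $m=0$, and normalized length on a short interior arc of $\mathcal Z_1$ if $m=1$.

For $x$ in the support of $\sigma$, use \eqref{eq:normal} with $\theta=\mathbf n(x)$ and with coordinates centered at $x$. Then $f_\theta(z_2)=f_\theta(0)+O(|z_2|^{4-m})$. So the image of
\[
P_x=\{|z_1|\le\delta^{1/2},\ |z_2|\le2^{-g}\}
\]
is covered by $O(1)$ $\delta$-slabs. Choose, measurably in $x$, a cube $w(x)$ of generation $g$ that contains a fixed proportion of $P_x$.

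Fix $\vartheta<F(m)$. We claim that some cube $w(x)$ has $\uQ_{w(x)}\ge2^{\vartheta g}$, with probability bounded below for large $g$. For $m=0$, this follows from the law of large numbers and \eqref{eq:theta}. For $m=1$, apply Lemma~\ref{lem:heavy}(ii), with a slightly larger $\vartheta$, to the image of $\sigma$ under $x\mapsto x_{w(x)}$, and again use \eqref{eq:theta}.

Lemma~\ref{lem:thick}(i) applies to $P_x\cap w(x)$ with exponent $1>\chi$. Therefore, with probability bounded below,
\[
S_\nu(\delta)\gtrsim2^{(\vartheta-1)g}\delta^{1/2}.
\]
With positive probability this happens for infinitely many $g$. Since $\beta(\nu)$ is almost surely constant, letting $\vartheta\uparrow F(m)$ gives
\[
2\beta(\nu)\le1+\frac{2(1-F(m))}{4-m}\qquad(m=0,1).
\]
These are the two remaining terms of $\Delta$. Thus $2\beta(\nu)=\Delta<2$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section*{Notation index}

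\begin{center}\small
\begin{tabular}{lll}
\hline
Notation & Meaning & Place defined\\
\hline
$S_\nu(\delta)$, $\beta(\nu)$ & Largest slab mass and its exponent & Section 1.1\\
$\tau$, $F_m$, $F$, $\alpha$ & Moment function and growth rates & \eqref{eq:F}\\
$R$, $G$, $\prec$, $\Theta$, $\uQ_w$ & Scales, domination, distortion, minimal weight & Section 2.1\\
$b(g)$, $y_g$, $Y_w$ & Barrier and normalized weights & \eqref{eq:barrier}, \eqref{eq:Yw}\\
$V_g$, $\Lambda_g$ & Local volume and oscillation in a box & \eqref{eq:VL}\\
$S_v$, $\widetilde S_v$, $\omega_v$ & Descendant slab mass, its quantile, error level & Section 5.3\\
\hline
\end{tabular}
\end{center}

\end{document}
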